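\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pexp}{\mathcal{P}_{\rm exp}(\Gamma)}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\ap}{\langle a^{+}\rangle}
\newcommand{\am}{\langle a^{-}\rangle}

\title{Self-regulation in the Bolker-Pacala model by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Kondratiev and Kozitsky that the
Bolker-Pacala dynamics in $\R^d$ preserves sub-Poissonian states. One
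elementary comparison principle yields uniqueness, the bounds on all
correlation functions and, when applied to finite populations, existence
for all times at once. Besides boundedness and integrability, the kernels
are only required to satisfy the stability inequality on which the original
proof rests. Examples show that continuity, which is the hypothesis printed
in the original statement, cannot replace this inequality.
\end{abstract}

\maketitle

\section{Introduction}

In a population whose members place their offspring nearby, dense clusters
tend to form. Competition acts against this, since it raises the mortality
in crowded places. The model of Bolker and Pacala \cite{BP} contains both
effects. Kondratiev and Kozitsky \cite{KK,KKsr,KKpr} showed that competition
keeps the correlation functions of an infinite population below those of a
Poisson state, a property they call \emph{local self-regulation}. The purpose
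of this note is to prove their result by simpler means.

The phase space $\Gamma$ consists of the locally finite sets
$\gamma\subset\R^d$. For compact $\Lambda$, write
$\gamma_\Lambda=\gamma\cap\Lambda$. A \emph{state} is a probability measure
on the $\sigma$-field generated by the cardinalities $|\gamma_\Lambda|$, and
$\mu(F)$ stands for $\int F\,d\mu$. The model has the generator
\begin{equation}\label{L}
\begin{split}
(LF)(\gamma)={}&\sum_{x\in\gamma}E^-(x,\gamma\setminus x)
 \,[F(\gamma\setminus x)-F(\gamma)]\\
&+\int_{\R^d}E^+(x,\gamma)\,[F(\gamma\cup x)-F(\gamma)]\,dx,
\end{split}
\end{equation}
with the rates
\[
E^+(x,\gamma)=\sum_{y\in\gamma}a^+(x-y),\qquad
E^-(x,\gamma)=m+\sum_{y\in\gamma}a^-(x-y).
\]
Here $m\ge0$ is the intrinsic mortality, $a^+\geq 0$ describes dispersal and
$a^-\geq 0$ describes competition. On the set $\Gamma_0$ of finite
configurations we put
\[
U^\pm(\eta)=\sum_{x\in\eta}\sum_{y\in\eta\setminus x}a^\pm(x-y),\qquad
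E^-(\eta)=m|\eta|+U^-(\eta).
\]

\begin{assumption}\label{ass}
The kernels $a^\pm$ are measurable, bounded and integrable, with integrals
$\langle a^\pm\rangle$. There exist $b\ge0$ and $\theta>0$ such that
\begin{equation}\label{S}
\theta\,U^+(\eta)\le b|\eta|+U^-(\eta),\qquad\eta\in\Gamma_0 .
\end{equation}
\end{assumption}

The dispersal is called \emph{short} if $a^-\ge\theta a^+$ for some
$\theta>0$, and \emph{long} otherwise. For short dispersal we take $b=0$.

Our hypothesis differs from the one printed in \cite{KKsr}, for the following
reason. There the theorems are stated for all continuous, bounded and
integrable kernels. They are deduced from \eqref{S}, which is asserted to hold
for all such kernels. The proof of that assertion in \cite{KKpr}, however, uses
two more properties: $a^-(0)>0$, and the finiteness of an upper Riemann sum of
$a^+$. We show that the theorem is \emph{false} if either of them is
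simply omitted (Proposition \ref{prop}), and that together they give
\eqref{S} in a few lines (Lemma \ref{stab}). We prove all the conclusions of
the two theorems of \cite{KKsr} under Assumption \ref{ass}, and hence in every
case to which the original argument applies.

States will be described by their correlation functions. A function $G$ on
$\Gamma_0$ is a sequence of symmetric functions $G^{(n)}$ on $(\R^d)^n$, its
\emph{components}. The Lebesgue-Poisson measure $\lambda$ is defined by
\[
\int_{\Gamma_0}G\,d\lambda=G(\emptyset)+\sum_{n\ge1}\frac1{n!}
\int_{(\R^d)^n}G^{(n)}\,dx_1\cdots dx_n .
\]
We write $\pair Gk=\int Gk\,d\lambda$ and $(KG)(\gamma)=\sum_\eta G(\eta)$,
where $\eta$ runs over the finite subsets of $\gamma$. A state $\mu$ has the
\emph{correlation function} $k_\mu$ if
\begin{equation}\label{corr}
\mu(KG)=\pair G{k_\mu}
\end{equation}
for all measurable $G\ge0$. Then \eqref{corr} also holds whenever
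$\pair{|G|}{k_\mu}<\infty$. For the Poisson state $\pi_z$ of density $z$, one
has $k_{\pi_z}(\eta)=z^{|\eta|}$. The question is whether a bound of this form
persists in time.

\section{The Results}

For $\vartheta\in\R$, let $\cK_\vartheta$ be the Banach space of functions on
$\Gamma_0$ with the norm
\[
\|k\|_\vartheta=\esssup_{\eta\in\Gamma_0}|k(\eta)|e^{-\vartheta|\eta|}.
\]
The union $\cK=\bigcup_\vartheta\cK_\vartheta$ carries the locally convex
inductive topology. The class $\Pexp$ of sub-Poissonian states consists of
all $\mu$ with $k_\mu\in\cK$. Inequalities between functions on $\Gamma_0$ are
understood $\lambda$-almost everywhere; this suffices in \eqref{S} too.

The evolution equation for the correlation functions is
\begin{equation}\label{CP}
\dot k_t=L^\Delta k_t,\qquad k_0=k_{\mu_0},
\end{equation}
where $L^\Delta=A+B-D$ and
\begin{align*}
(Ak)(\eta)&=-E^-(\eta)k(\eta)
 +\sum_{x\in\eta}\int_{\R^d} a^+(x-y)\,k(\eta\setminus x\cup y)\,dy,\\
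(Bk)(\eta)&=\sum_{x\in\eta}E^+(x,\eta\setminus x)\,k(\eta\setminus x),\\
(Dk)(\eta)&=\sum_{x\in\eta}\int_{\R^d} a^-(x-y)\,k(\eta\cup y)\,dy.
\end{align*}
This operator is related to $L$ by
\begin{equation}\label{dual}
\mu(LKG)=\pair G{L^\Delta k_\mu},
\end{equation}
which is valid whenever the four terms on the right converge absolutely.
Indeed, \eqref{L} gives
\[
(LKG)(\gamma)=\sum_{\eta\subset\gamma\ {\rm finite}}
\Big[\int E^+(x,\gamma)G(\eta\cup x)\,dx
-G(\eta)\sum_{x\in\eta}E^-(x,\gamma\setminus x)\Big].
\]
Split the sums over $y$ in $E^\pm$ into $y\in\eta$ and
$y\in\gamma\setminus\eta$, and apply \eqref{corr}. The births produce $B$ and
the integral in $A$, and the deaths produce $-E^-(\eta)$ and $-D$. (In
\cite{KKsr} the term $D$ is written with $a^-(y-x)$, which is the same for even
kernels. We do not need evenness.)

The $n$-th components of $Ak$, $Bk$ and $Dk$ depend only on $k^{(n)}$,
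$k^{(n-1)}$ and $k^{(n+1)}$, respectively. Since $a^\pm\in L^1\cap L^\infty$,
these maps between components are bounded both in $L^1$ and in $L^\infty$,
with norms $O(n^2)$. By Fubini's theorem they are weak-$*$ continuous in
$L^\infty$. The norm estimate shows that
\begin{equation}\label{bdd}
L^\Delta:\cK_\vartheta\to\cK_{\vartheta+1}\quad
\text{is bounded for every }\vartheta .
\end{equation}
As in \cite{KKsr}, a \emph{solution} of \eqref{CP} is a continuously
differentiable map $[0,\infty)\to\cK$ that satisfies \eqref{CP}.

\begin{theorem}\label{T1}
Let Assumption \ref{ass} hold and let $\mu_0\in\Pexp$. Then \eqref{CP} has
exactly one solution. For every $t>0$, its value $k_t$ is the correlation
function of exactly one state $\mu_t\in\Pexp$.
\end{theorem}

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $k_{\mu_0}\in\cK_{\vartheta_0}$. The
following bounds hold for all $t\ge0$.
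\begin{itemize}
\item[(i)] Let $\ap>0$ and $m\le\ap$. Let $\delta<m$, or $\delta\le m$ if the
dispersal is short. Then, for some $C_\delta\ge e^{\vartheta_0}$,
\[
k_t(\eta)\le C_\delta^{|\eta|}\exp\big((\ap-\delta)|\eta|t\big).
\]
\item[(ii)] Let $m>\ap>0$ and $0<\varepsilon<m-\ap$. Then, for some
$C_\varepsilon\ge e^{\vartheta_0}$,
\[
k_t(\eta)\le C_\varepsilon^{|\eta|}e^{-\varepsilon t},\qquad\eta\ne\emptyset .
\]
\item[(iii)] If $\ap=0$, then $k_t(\eta)\le k_0(\eta)e^{-tE^-(\eta)}$.
\end{itemize}
For $m=0$ and $a^-=\theta a^+$, the function $\theta^{-|\eta|}$ is a stationary
solution.
\end{theorem}

The next two statements concern the hypothesis. Neither is used in the proof
of the theorems.

\begin{lemma}\label{stab}
Suppose that, for some cube $Q=(-r,r)^d$,
\begin{equation}\label{cells}
\inf_Q a^->0\qquad\text{and}\qquad
S:=\sum_{j\in\Z^d}\ \sup_{rj+Q}a^+<\infty .
\end{equation}
Then \eqref{S} holds with $b=\inf_Qa^-$ and any $\theta>0$ such that
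$\theta S\le b$.
\end{lemma}

The finiteness of $S$ does not depend on $r$. Thus \eqref{cells} covers every
continuous $a^-$ with $a^-(0)>0$, together with every bounded $a^+$ that has an
integrable, radially nonincreasing majorant. In particular, it covers Gaussian
dispersal with competition of arbitrarily short range.

\begin{proposition}\label{prop}
Let $a^\pm$ be continuous, bounded and integrable, and let $a^-$ have compact
support. Suppose that there are $\alpha>0$ and points $x_1,x_2,\dots$, not
necessarily distinct, such that
\[
a^+(x_i-x_j)>\alpha,\qquad a^-(x_i-x_j)=0\qquad\text{for all }i\ne j .
\]
Then \eqref{CP} with $\mu_0=\pi_1$ has no solution consisting of correlation
functions of states.
\end{proposition}

\section{The Proofs}

\subsection{Comparison}

Call a family $u_t$ of functions on $\Gamma_0$ \emph{regular} if each
component $u_t^{(n)}$ is continuously differentiable in $t$ as an element of
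the Banach space $L^1+L^\infty$ over $(\R^d)^n$. No uniformity in $n$ is
required. Solutions of \eqref{CP} are regular, since the maps
$k\mapsto k^{(n)}$ are continuous from $\cK$ to $L^\infty$.

\begin{lemma}\label{comp}
Let $u_t$, $t\in[0,T]$, be regular. If $u_0\ge0$ and $\dot u_t\ge(A+B)u_t$ on
nonempty configurations, then $u_t\ge0$ on nonempty configurations.
\end{lemma}

\begin{proof}
On the $n$-th component, $A$ acts as a bounded operator $A_n$, and $A_n+c$
preserves positivity if $c\ge\sup_{|\eta|=n}E^-(\eta)$. Hence so does
$e^{tA_n}=e^{-ct}e^{t(A_n+c)}$. Variation of constants gives
\[
u_t^{(n)}\ge\int_0^te^{(t-s)A_n}(Bu_s)^{(n)}\,ds,\qquad n\ge1 .
\]
Now $(Bu_s)^{(1)}=0$, and $(Bu_s)^{(n)}\ge0$ if $u_s^{(n-1)}\ge0$. The claim
follows by induction on $n$.
\end{proof}

We compare with Poisson correlation functions. For $z\ge1/\theta$ and
$\beta\ge0$, put
\[
h_t(\eta)=(ze^{\beta t})^{|\eta|},\qquad \omega(z)=\ap-m+\frac b{\theta z}.
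\]
Substitution gives
\begin{equation}\label{calc}
(A+B)h_t=\Big[(\ap-m)|\eta|+\frac{U^+}{ze^{\beta t}}-U^-\Big]h_t,\qquad
Dh_t=\am ze^{\beta t}|\eta|\,h_t .
\end{equation}
By \eqref{S}, the square bracket is at most $\omega(z)|\eta|$. Therefore
\begin{equation}\label{super}
\dot h_t-(A+B)h_t\ge(\beta-\omega(z))\,|\eta|\,h_t .
\end{equation}
This is the only place where \eqref{S} is used.

\begin{lemma}\label{apriori}
Let $q_t\ge0$ be regular, with $\dot q_t=L^\Delta q_t$ and
$q_0(\eta)\le z^{|\eta|}$, where $z\ge1/\theta$. If $\beta,\varepsilon\ge0$ and
$\beta-\varepsilon\ge\omega(z)$, then $q_t\le e^{-\varepsilon t}h_t$ on
nonempty configurations.
\end{lemma}

\begin{proof}
Let $u_t=e^{-\varepsilon t}h_t-q_t$. Then $u_0\geq 0$ and, for $|\eta|\ge1$,
\eqref{super} gives
\[
\dot u_t-(A+B)u_t\ge\varepsilon(|\eta|-1)e^{-\varepsilon t}h_t+Dq_t\ge0 .
\]
Apply Lemma \ref{comp}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: uniqueness}

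First note that, for every continuous map $w:[0,T]\to\cK$, there is $z$ such that
\begin{equation}\label{locb}
|w_t(\eta)|\le z^{|\eta|},\qquad t\le T,\quad\eta\ne\emptyset .
\end{equation}
Otherwise there would be $n_j\ge1$ with
$\sup_t\|w_t^{(n_j)}\|_{L^\infty}\ge j^{2n_j}$ for $j=1,2,\dots$. The seminorm
$\sup_jj^{-n_j}\|k^{(n_j)}\|_{L^\infty}$ is continuous on each $\cK_\vartheta$,
and hence on $\cK$, but it would be unbounded on the compact set
$\{w_t:t\le T\}$.

Let $w_t$ be the difference of two solutions. Then $w_0=0$, and
$w_t(\emptyset)=0$ because $(L^\Delta k)(\emptyset)=0$. Fix $T$, take
$z\ge1/\theta$ as in \eqref{locb}, and choose $\beta>0$ with
$\beta\ge\omega(z)+4z\am$. Put $\tau=\min\{T,\beta^{-1}\log2\}$. Let $M\le1$ be
the least constant such that $|w_t|\le Mh_t$ for all $t\le\tau$. By
\eqref{calc} and \eqref{super}, both functions $u_t=\frac M2h_t\pm w_t$ satisfy
\[
\dot u_t-(A+B)u_t\ge2Mz\am|\eta|h_t-M\,Dh_t\ge0,\qquad t\le\tau .
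\]
Lemma \ref{comp} gives $|w_t|\le\frac M2h_t$, so $M=0$. Repeating this step
with the same $z$ and $\beta$, we obtain $w_t=0$ on $[0,T]$. \qed

\subsection{Proof of Theorem \ref{T1}: existence}

Let $k_{\mu_0}\in\cK_{\vartheta_0}$ and fix
\begin{equation}\label{z}
z\ge\max\{1/\theta,\ \|k_{\mu_0}\|_{\vartheta_0}e^{\vartheta_0}\}.
\end{equation}
Since $\|k_{\mu_0}\|_{\vartheta_0}\ge k_{\mu_0}(\emptyset)=1$, we have
$z\ge e^{\vartheta_0}$ and $k_{\mu_0}(\eta)\le z^{|\eta|}$. Take
$\beta=\max\{\omega(z),0\}$.

\smallskip\noindent\emph{Step 1: finite populations.}
Draw a configuration from $\mu_0$, and let $\gamma_0$ be its part in the ball
$\Lambda_N=\{|x|\le N\}$. The correlation function of $\gamma_0$ is
$k_{\mu_0}(\eta)\mathbf 1_{\{\eta\subset\Lambda_N\}}$. So $|\gamma_0|$ has
finite moments of all orders, and the law of $\gamma_0$ is absolutely continuous
with respect to $\lambda$.

Let $\gamma_t$ be the pure jump Markov process on $\Gamma_0$ that starts at
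$\gamma_0$ and has the rates in \eqref{L}. The total birth rate is
$\ap|\gamma_t|$. Hence the number $Y_t$ of entities that have been alive up to
time $t$ is stochastically dominated by the value of a Yule process, which is a
sum of $|\gamma_0|$ independent geometric variables. Thus $Y_t$ has finite
moments of all orders. There are at most $2Y_t$ jumps up to time $t$, so the
process does not explode.

A jump either deletes a point or adds a point whose position has a density.
Both operations preserve absolute continuity, so $\gamma_t$ has a density $p_t$
with respect to $\lambda$. Its correlation function is
$q_t^N(\eta)=\int p_t(\eta\cup\xi)\,\lambda(d\xi)\ge0$. The $L^1$ norms of the
components of $q^N_t$ are the factorial moments of $|\gamma_t|$, and so they are
locally bounded in $t$.

Let $G$ be bounded, with a single nonzero component. Then $KG$ and $LKG$ are
bounded by a polynomial in $|\gamma|$. Apply Dynkin's formula to $KG$, stopping
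when $|\gamma_t|$ exceeds a given level; the rates are bounded until that time.
Let the level tend to infinity, using the moments of $Y_t$ for domination. By
\eqref{corr} and \eqref{dual}, the result is
\begin{equation}\label{weak}
\pair G{q_t^N-q_s^N}=\int_s^t\pair G{L^\Delta q_r^N}\,dr .
\end{equation}
Taking the supremum over $|G|\le1$ shows that every component of $q_t^N$ is
locally Lipschitz in $L^1$. The components of $L^\Delta q_r^N$ are then
continuous in $L^1$. So \eqref{weak} says that $q^N_t$ is regular and
$\dot q^N_t=L^\Delta q^N_t$. Lemma \ref{apriori} now gives
\begin{equation}\label{unif}
0\le q_t^N\le h_t\qquad\text{for all $N$ and all }t\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the limit.}
Given $T$, put $\vartheta=\log z+\beta T$. By \eqref{unif} and \eqref{bdd},
identity \eqref{weak} extends to all integrable $G$ with a single nonzero
component, and
\begin{equation}\label{lip}
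\|q_t^N-q_s^N\|_{\vartheta+1}\le c_T|t-s|,\qquad s,t\le T,
\end{equation}
where $c_T$ does not depend on $N$. Closed balls of $L^\infty((\R^d)^n)$ are
weak-$*$ compact and metrizable. By the Arzel\`a-Ascoli theorem and a diagonal
argument, there is a subsequence along which, for every $t\ge0$, all components
of $q_t^N$ converge weak-$*$. Denote the limit by $k_t$. Clearly
$k_0=k_{\mu_0}$.

The estimates \eqref{unif} and \eqref{lip} pass to the limit. So does
\eqref{weak}, by weak-$*$ continuity and dominated convergence. By \eqref{lip}
and \eqref{bdd}, the map $r\mapsto L^\Delta k_r$ is continuous from $[0,T]$ to
$\cK_{\vartheta+2}$. Hence $k_t=k_0+\int_0^tL^\Delta k_r\,dr$ in that space. As
$T$ is arbitrary, $k_t$ is a solution of \eqref{CP}.

\smallskip\noindent\emph{Step 3: the states.}
Let $\Lambda$ be compact, and let $F$ be a measurable function of
$\eta\subset\Lambda$ such that $|F(\eta)|\le c^{1+|\eta|}$ for some $c$. Put
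\[
G_F(\eta)=\sum_{\xi\subset\eta}(-1)^{|\eta\setminus\xi|}F(\xi)
\quad\text{for }\eta\subset\Lambda,\qquad G_F(\eta)=0\quad\text{otherwise}.
\]
Then $(KG_F)(\gamma)=F(\gamma_\Lambda)$ by inclusion-exclusion. Moreover,
$|G_F(\eta)|\le c(1+c)^{|\eta|}$, so $G_F$ is integrable against every element of
$\cK$. Thus
\begin{equation}\label{inv}
\int_\Gamma F(\gamma_\Lambda)\,\mu(d\gamma)=\pair{G_F}{k_\mu},
\qquad\mu\in\Pexp .
\end{equation}
In particular, $k_\mu$ determines $\mu$.

Fix $t$, and let $\mu_t^N$ be the law of $\gamma_t$ in Step 1. By \eqref{inv} and
\eqref{unif}, along our subsequence
\[
\ell_\Lambda(F):=\pair{G_F}{k_t}
=\lim_N\int_\Gamma F(\gamma_\Lambda)\,\mu_t^N(d\gamma).
\]
The second expression shows that the functionals $\ell_\Lambda$ are positive,
normalized and consistent in $\Lambda$. The first shows, by dominated
convergence, that $\ell_\Lambda(F_j)\to\ell_\Lambda(F)$ if $F_j\to F$ pointwise
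with a common $c$. Hence the $\ell_\Lambda$ are the integrals with respect to a
consistent family of probability measures. By Kolmogorov's extension theorem,
these measures are the laws of $\gamma_\Lambda$ under a state $\mu_t$.

Finally, let $G$ be bounded and supported on the $n$-point subsets of $\Lambda$.
For $F=KG$ we have $G_F=G$, and so $\mu_t(KG)=\pair G{k_t}$. By monotone
convergence, $k_t=k_{\mu_t}$. \qed

\subsection{Proof of Theorem \ref{T2}}

Since $k_t\ge0$, Lemma \ref{apriori} applies to $k_t$ with any $z$ as in
\eqref{z}. Recall also that $k_t(\emptyset)=1$.

For (i), take $\varepsilon=0$ and $\beta=\ap-\delta\ge0$. The condition of the
lemma reads $b/(\theta z)\le m-\delta$. It holds for large $z=:C_\delta$ if
$\delta<m$, and also if $\delta=m$ and $b=0$.

For (ii), take $\beta=0$. The condition reads
$b/(\theta z)\le m-\ap-\varepsilon$, and it holds for large $z=:C_\varepsilon$.

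In case (iii), $A+B$ is multiplication by $-E^-$, and Lemma \ref{comp} applies
to $u_t=e^{-tE^-}k_0-k_t$.

The last assertion follows from \eqref{calc} with $z=1/\theta$ and $\beta=0$.
\qed

\subsection{Proof of Lemma \ref{stab}}

Let $n_i$ be the number of points of $\eta$ in the cell $ri+[0,r)^d$,
$i\in\Z^d$, and let $s_j=\sup_{rj+Q}a^+$. Since $2n_in_j\le n_i^2+n_j^2$,
\[
U^+(\eta)\le\sum_{i,j}s_{i-j}n_in_j\le S\sum_in_i^2 .
\]
Keeping only the pairs within one cell, we get
$U^-(\eta)\ge b\sum_in_i(n_i-1)$. Hence
$b|\eta|+U^-(\eta)\ge b\sum_in_i^2\geq\theta U^+(\eta)$. \qed

\section{Comments and comparison}

\subsection{The hypothesis}

Proposition \ref{prop} shows that neither condition in \eqref{cells} can be
dropped, even for continuous kernels and nonzero competition.
\begin{itemize}
\item[(a)] Let both kernels be continuous with compact support, and let
$a^-(0)=0<a^+(0)$. Take $x_i=0$ for all $i$. Only the first condition in
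\eqref{cells} fails.
\item[(b)] Let $\mathbf e$ be a unit vector, let $x_i=i\mathbf e$, and put
\[
a^-(x)=(1-|x|)_+,\qquad
a^+(x)=\sum_{j\in\Z}\big(1-2^{|j|+1}|x-j\mathbf e|\big)_+ .
\]
Both kernels are continuous, bounded and integrable. Only the second condition
in \eqref{cells} fails.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop}]
Suppose that $k_t=k_{\mu_t}$ is a solution. By \eqref{locb}, there is $z\ge1$
such that $k_t(\eta)\le z^{|\eta|}$ for $t\le1$. Let $a^-(x)=0$ for $|x|>\rho$.

Fix $N$. By continuity, there are disjoint balls $O_i\subset\{|x-x_i|<1\}$,
$i\le N$, of a common volume $v>0$, such that $a^+(x-y)\ge\alpha$ and
$a^-(x-y)\le1/N$ whenever $x$ and $y$ lie in different balls. Put
\[
\Lambda=\bigcup_{i\le N}\{|x-x_i|\le\rho+1\},\qquad
\varphi(y)=\int_\Lambda a^+(x-y)\,dx,\qquad
W(\gamma)=\sum_{y\in\gamma\setminus\Lambda}\varphi(y).
\]
The volume ${\rm V}(\Lambda)$ is $O(N)$. Also $\varphi\le\ap$ and
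$\int\varphi\,dy=\ap{\rm V}(\Lambda)$. So there is $c\ge m+1+\ap$, independent
of $N$, such that
\[
{\rm V}(\Lambda)\le cN,\qquad
z^N\exp\Big(z\int(e^{\varphi}-1)\,dy\Big)\le e^{cN}.
\]

Let $F_n$ be the indicator of the event that $\gamma_\Lambda$ consists of $n$
points lying in $n$ different balls $O_i$. On this event, the points outside
$\Lambda$ do not compete with those inside. Deaths in $\Lambda$ therefore occur
at a total rate of at most $(m+1)N$, and births in $\Lambda$ at a rate of at most
$\ap N+W$. The event is entered, in particular, by a birth in an empty ball. Hence
\begin{equation}\label{LF}
LF_n\ge\alpha v(n-1)(N-n+1)F_{n-1}-(cN+W)F_n,\qquad1\le n\le N .
\end{equation}
Expanding $e^W=\prod_{y\in\gamma\setminus\Lambda}(1+(e^{\varphi(y)}-1))$, we see
that $F_ne^W\le KG$ for
$G(\eta)=F_n(\eta)\prod_{y\in\eta\setminus\Lambda}(e^{\varphi(y)}-1)$. By
\eqref{corr}, for $t\le1$,
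\begin{equation}\label{expW}
\mu_t(F_ne^W)\le\binom Nn(zv)^n\exp\Big(z\int(e^\varphi-1)\,dy\Big)
\le\binom Nnv^ne^{cN}.
\end{equation}

Put $f_n(t)=\mu_t(F_n)\big/\big(\binom Nnv^n\big)$. Then
$f_n(0)=e^{-{\rm V}(\Lambda)}\ge e^{-cN}$, and $f_n(t)\le e^{cN}$ by
\eqref{expW}. By \eqref{inv}, \eqref{CP} and \eqref{dual}, we have
$\frac d{dt}\mu_t(F_n)=\mu_t(LF_n)$. Combining \eqref{LF} and \eqref{expW} with
the inequality $W\le3cN+e^{W-3cN}$, we obtain
\[
\dot f_n\ge\alpha n(n-1)f_{n-1}-4cNf_n-e^{-2cN}.
\]
For $t\le1/4$, the functions $g_n(t)=e^{cN(1+4t)}f_n(t)$ therefore satisfy
\[
g_n(t)\ge\tfrac34+\alpha n(n-1)\int_0^tg_{n-1}(s)\,ds .
\]
By induction, $g_n(t)\ge\frac34\,n!\,(\alpha t)^{n-1}$. Taking $n=N$ and $t=1/4$
gives $\frac34N!\,(\alpha/4)^{N-1}\le e^{3cN}$, which is false for large $N$.
\end{proof}

\subsection{Earlier work}

Equation \eqref{CP} was solved in \cite{FKK} for short dispersal and large
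mortality, and in \cite{FKKK} for short dispersal on a bounded time interval.
Condition \eqref{S} and the global results under it are due to Kondratiev and
Kozitsky \cite{KK}, on which \cite{KKsr,KKpr} rely. Their proof has three stages.
A local solution is built from sun-dual semigroups and a perturbation series in
the scale $\{\cK_\vartheta\}$. It is then identified as a correlation function
by means of an auxiliary model, a stochastic semigroup for local densities, and
the removal of these approximations. Lastly, positivity is used to continue it
to all times. Related models are treated by these techniques in \cite{FK,KT},
and \cite{F} extends uniqueness to weak solutions.

Approximation by finite systems is thus already present in \cite{KK}. So is the
idea of bounding a nonnegative solution by discarding $-D$ and comparing with an
exponential function. Lattice reaction-diffusion systems were treated by related
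a priori bounds on correlation functions in \cite{BDPP}. The simplification here
comes from making the comparison first, one component at a time, in
$L^1+L^\infty$. It then involves only bounded operators and needs no control of
the growth in $n$. It can therefore be applied to the unmodified finite
population, whose correlation functions are nonnegative for free but are not yet
known to be bounded. The resulting estimate \eqref{unif} is global in time, and
the same lemma proves uniqueness. As a result, no generation theorem,
perturbation series, auxiliary model or continuation of local solutions is needed.

The remaining ingredients are classical. The finite process is studied in
\cite{FM}. The growing weight in the uniqueness proof is the usual device of
Cauchy-Kovalevskaya and Ovsyannikov type arguments. Step 3 is the
inclusion-exclusion reconstruction of a state from its correlation functions,
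cf.\ \cite{Le,Ru}. The proof of Lemma \ref{stab} is the cell estimate from Ruelle's
theory of superstable interactions \cite{Ru}; it replaces the induction and
packing argument of \cite{KKpr}.

\end{document}
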